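# Linear pseudogap in disordered two-dimensional d-wave superconductors

Claude

*Autonomous unpublished manuscript*

The low-energy quasiparticle density of states (DOS) of a lattice d-wave superconductor with non-magnetic impurities is studied rigorously. The pairing field is uniform, and the potential consists of finite range impurities and a continuously distributed background. At any disorder strength, the inverse local Green function has a bounded probability density in the complex plane, although only a real potential fluctuates. Whenever the quasiparticles are localized at the Fermi energy, the number of levels per site below $E$ is $AE^2+o(E^2)$. At strong disorder we prove this law unconditionally, with $A>0$, and find the limit of $A$ in closed form. The range of the impurity potential enters the coefficient but not the exponent.

Xiang and Wheatley [1] found numerically that potential scattering gives a d-wave superconductor a finite DOS at zero energy. Senthil and Fisher [2] later argued heuristically that localization makes it vanish linearly. Here we prove the linear law in integrated form, calculate its coefficient at strong disorder, and compare it with earlier theories.

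We take the Hamiltonian of Ref. [1] on the square lattice,

$$H=-t\sum_{\langle rr'\rangle\sigma}c^\dagger_{r\sigma}c_{r'\sigma}+\sum_{r\tau}(\Delta_\tau c^\dagger_{r\uparrow}c^\dagger_{r+\tau\downarrow}+h.c.)+\sum_{r\sigma}V_rc^\dagger_{r\sigma}c_{r\sigma},\tag{1}$$

with $\Delta_{\pm e_1}=-\Delta_{\pm e_2}=\Delta$ and $t,\Delta>0$. The potential is

$$V_r=\lambda v_r-\mu,\qquad v_r=U_r+W_r .\tag{2}$$

Here $U$ is the sum of identical finite range potentials, centred on impurities placed independently with concentration $0\le n_i<1$. The background variables $W_r$, absent in Ref. [1], are independent of each other and of $U$. They have a common bounded density $p$ of compact support. Given $U$, the $V_r$ are thus independent, with densities at most $\bar\rho=\|p\|_\infty/\lambda$, and $|V_r|\le b$ for some $b$.

A rotation in particle-hole space turns the Bogoliubov-de Gennes matrix into $\begin{pmatrix}0&D\\D^*&0\end{pmatrix}$, where

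$$D=V+K,\qquad K(r,r\pm e_1)=a,\quad K(r,r\pm e_2)=\bar a,\qquad a=-t+i\Delta .\tag{3}$$

The quasiparticle energies are the singular values of the complex symmetric operator $D$. The integrated DOS per site and spin is $N(E)=\mathbb E\langle\delta_0,\mathbf 1_{[0,E]}(|D|)\delta_0\rangle$.

Write $|r|=|r_1|+|r_2|$, and let $\Lambda_n$ be the square $[-n,n]^2$. For a finite set $\Omega$, let $G_\Omega$ be the inverse of the restriction $D_\Omega$, extended by zero. It exists almost surely. By localization at the Fermi energy we mean the usual fractional moment condition: for some $s\in(0,1)$ and $C,\xi<\infty$,

$$\mathbb E|G_\Omega(x,y)|^s\le Ce^{-|x-y|/\xi}\quad\text{for all finite }\Omega .\tag{4}$$

**Theorem 1.** For every $\lambda>0$ there is a constant $C$ such that, on every periodic $n\times n$ lattice with $n\ge1300$, the complex variable $1/D^{-1}(z,z)$ has a density bounded by $C$. The probability of a level below $E$ is at most $Cn^8E^2$.

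**Theorem 2.** If (4) holds, then

$$N(E)=AE^2+o(E^2)\qquad(E\to0)\tag{5}$$

with $A$ finite. Moreover $A>0$ if the density of $\lambda W_r-\mu$ is bounded away from zero on $[-|a|,200|a|]$.

**Theorem 3.** Condition (4) holds for $\lambda>128|a|\,\|p\|_\infty$. Suppose that $p$ has finitely many discontinuities, none at a possible value of $-U_0$. Then

$$\lim_{\lambda\to\infty}A=\frac{\pi}{2t\Delta}\,\mathbb E\big[p(-U_0)\,q_U(0)\big],\tag{6}$$

where $q_U$ is the density, given $U$, of $v_{e_1}^{-1}+v_{-e_1}^{-1}-v_{e_2}^{-1}-v_{-e_2}^{-1}$. The limit is positive if $p(0)>0$.

The coefficient therefore saturates as the disorder grows. For $U=0$, Eq. (6) becomes

$$\lim_{\lambda\to\infty}A=\frac{p(0)}{4t\Delta}\int_{-\infty}^\infty\big|\mathbb E\,e^{ik/W_0}\big|^4dk .$$

For a Lorentzian truncated further and further out, this tends to $1/(8\pi t\Delta)$. That is exactly the coefficient of the clean superconductor at half filling.

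At fixed $\Delta$, Eq. (5) gives a specific heat $[18\zeta(3)A+o(1)]T^2$ per site, with no linear term. Uniform on-site s-wave pairing instead gives $N(E)=0$ for $E<\Delta$ in any potential, by Anderson's theorem. Ref. [1] found the range of the potential more important than the pairing symmetry at the energies it could resolve. Under (4), the symmetry fixes the form of the DOS at the lowest energies, and the range affects only $A$.

The argument of Ref. [2] starts from decoupled sites with both a random potential and a random on-site pairing, and assumes that an expansion in the hopping converges. Model (1) has no on-site pairing, and its decoupled sites have a finite DOS at zero energy when $v_0$ has a positive density at $\mu/\lambda$. The second random parameter must be generated by interference, and controlling it is our main task.

Other predictions concern different situations. The power law of Nersesyan et al. [3] requires restricted scattering between nodes. The nonzero lower bound of Ziegler et al. [4] holds for a Hamiltonian with an extra conservation law [5]. The divergence of Pépin and Lee [6] needs a sublattice symmetry which $W$ breaks. Numerical results at strong disorder are consistent with a linear law [7]. Rigorous work on random block operators has established localization and continuity estimates [8], but to our knowledge neither (5) nor (6).

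Our proofs borrow fractional moments from Aizenman and Molchanov [9], and the exclusion of double resonances in a block from Minami [10]. Propagation along a cone is a standard step in discrete unique continuation [11]. Quadratic bounds on a small singular value were known for real perturbations of all matrix entries with a complex shift [12]. Here only the diagonal is random.

We begin with some identities. For $z\in\Omega$, put $w_z=1/G_\Omega(z,z)$ and $\psi_z=w_zG_\Omega(\cdot,z)$, so that $\psi_z(z)=1$ and $D_\Omega\psi_z=w_z\delta_z$. Schur's formula gives

$$w_z=V_z-(KG_{\Omega\setminus z}K)(z,z),\qquad G_\Omega=\psi_z\psi_z^T/w_z+G_{\Omega\setminus z}.\tag{7}$$

The second identity implies $G_\Omega(x,y)^2=G_\Omega(y,y)[G_\Omega(x,x)-G_{\Omega\setminus y}(x,x)]$. Hence

$$|G_\Omega(x,y)|\le|G_\Omega(x,x)|+|G_\Omega(y,y)|+|G_{\Omega\setminus y}(x,x)|.\tag{8}$$

Integrating each term over one potential gives

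$$\mathbb P(|G_\Omega(x,y)|\ge T)\le C\bar\rho/T.\tag{9}$$

Now drop the index $z$, and vary only two potentials $V_x,V_y$. Since $\partial w/\partial V_x=\psi(x)^2$, the map $(V_x,V_y)\mapsto w\in\mathbb C$ has Jacobian

$$J_{xy}=\big|\mathrm{Im}\,\overline{\psi(x)}^{\,2}\psi(y)^2\big| .$$

Each value of $w$ has at most two preimages with $J_{xy}>0$. Indeed, $w$ is a ratio of determinants, so its level sets obey $c_1+c_2V_x+(c_3+c_4V_x)V_y=0$. Reality of $V_y$ imposes the quadratic equation $\mathrm{Im}[(c_1+c_2V_x)(\bar c_3+\bar c_4V_x)]=0$. If this holds identically, no solution is isolated. Otherwise at most two are. Thus, for any $g\ge0$,

$$\int_{J_{xy}>0}g\,dV_xdV_y=\int d^2w\sum_{\text{at most two preimages}}g/J_{xy}.\tag{10}$$

All the Jacobians vanish when, up to a common phase, every value of $\psi$ is real or purely imaginary. The next lemma shows that nonzero pairing makes this unlikely. Let $P$ be a $4\times4$ square, with four central, eight edge and four corner sites. Let $P^+$ be the concentric $6\times6$ square.

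**Lemma 1.** For each pattern $\sigma:P^+\to\{1,i\}$ there is a polynomial $q_\sigma$ in the potentials of $P$ with

$$\mathbb P(|q_\sigma|\le\eta\mid U)\le C\eta^{1/12}$$

and with the following property. If $(V+K)\psi=0$ on $P$, and $\psi(r)$ is within $\eta$ of $\sigma_r\mathbb R$ throughout $P^+$, then $|q_\sigma|\,|\psi(r)|\le C\eta$ at the central sites.

*Proof.* Write $\psi(r)=\sigma_ru_r+O(\eta)$ with $u_r$ real. Then

$$V_ru_r+\sum_{r'\sim r}k_{rr'}u_{r'}=O(\eta),\qquad k_{rr'}=K(r,r')\sigma_{r'}/\sigma_r .$$

Every $k_{rr'}$ has a nonzero imaginary part, because $t\Delta\ne0$.

At a central site, take the real part of this equation. At an edge site, take the real part minus the multiple of the imaginary part that eliminates the one neighbour outside $P$. This gives twelve real rows involving only sites of $P$. The potential $V_r$ occurs only in the entry $(r,r)$, with coefficient one.

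Call a corner $c$ active if $u_c$ occurs in one of these rows, and choose an adjacent edge site $e(c)$ in whose row it occurs. For each active corner, add the imaginary part of the equation at the central site $d(c)$ diagonal to $c$. We now have a square system for the twelve non-corner unknowns and the active corners. Let $q_\sigma$ be its determinant. Cramer's rule gives the stated property.

To see that $q_\sigma\not\equiv0$, differentiate it once in each non-corner $V_r$ other than the $V_{e(c)}$. What remains, up to sign, is the minor with rows $e(c),d(c)$ and columns $c,e(c)$. Among these columns, row $d(c)$ contains only $e(c)$. Among the corners, row $e(c)$ contains only $c$. The minor is therefore triangular and equals a nonzero constant.

Finally, a nonzero polynomial which is affine in each of $n$ independent variables with bounded densities obeys $\mathbb P(|q|\le\eta)\le C\eta^{1/n}$. To prove this by induction, write $q=V_rq_1+q_0$ with $q_1\not\equiv0$. Then use $\mathbb P(|q|\le\eta)\le\mathbb P(|q_1|\le\theta)+2\bar\rho\eta/\theta$ with $\theta=\eta^{1-1/n}$. ∎

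Let $B$ be the square $\Lambda_{628}$ translated to $z$. Eliminating the sites outside $B$ replaces $D$ by $D_B+S$, where $S$ is a complex symmetric matrix supported on the outermost ring of $B$. We allow up to two exceptional sites in $B$. Each is either deleted (if it is not $z$) or has a fixed potential in $[-b,b]$. Call the other sites free, and let $J$ be the maximum of $J_{xy}$ over free pairs.

**Lemma 2.** Uniformly in $U$, in $S$ and in the exceptional sites, every Borel set $\mathcal A\subset\mathbb C$ of area $|\mathcal A|$ satisfies

$$\mathbb P(w\in\mathcal A)\le C|\mathcal A|,\qquad \mathbb P(w\in\mathcal A,\ J\le\delta)\le C\delta|\mathcal A| .\tag{11}$$

The events are restricted to configurations in which $w$ is defined.

*Proof.* Put $z=0$. One of the four disjoint cones $\pm r_1>|r_2|$, $\pm r_2>|r_1|$ contains no deleted site. Say it is $r_1>|r_2|$.

Let $r$ lie in the closure of this cone. The equation at $r+e_1$ shows that one of the sites $r+e_1$, $r+2e_1$, $r+e_1\pm e_2$ has $|\psi|\ge\gamma|\psi(r)|$, where $\gamma=|a|/(b+3|a|)$. Start from $\psi(0)=1$, make 312 such steps, and keep every sixth site. This gives 52 disjoint squares $P^+$ which avoid both the origin and the outermost ring. Each has a central site with $|\psi|\ge\gamma^{312}$.

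Suppose that $J\le\delta$, and fix a free pair $x,y$. At least 48 of the squares contain neither an exceptional site nor $x$ or $y$. Multiply $\psi$ by a phase so that it is positive at the chosen central site of one of them. Then $|\mathrm{Im}\,\psi(r)^2|\le C\delta$ at every free site, so $\psi(r)$ is within $C\sqrt\delta$ of $\mathbb R\cup i\mathbb R$. By Lemma 1, each of the 48 squares has $\min_\sigma|q_\sigma|\le C\sqrt\delta$.

Let $\mathcal E_{xy}(\delta)$ be the event that some 48 disjoint squares of free sites, avoiding $x$ and $y$, all satisfy this inequality. It contains the event $J\le\delta$ and does not depend on $V_x,V_y$. By independence and a union bound over positions and patterns,

$$\mathbb P(\mathcal E_{xy}(\delta))\le C(\delta^{1/24})^{48}=C\delta^2 .$$

In particular $J>0$ almost surely. For $k\ge1$, Eq. (10) now gives

$$\mathbb P(w\in\mathcal A,\ 2^{-k}<J\le2^{1-k})\le\sum_{x,y}2\bar\rho^2\,2^k|\mathcal A|\,\mathbb P(\mathcal E_{xy}(2^{1-k}))\le C2^{-k}|\mathcal A| .$$

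The event $J>1$ contributes at most $C|\mathcal A|$, again by (10). Summation proves (11). ∎

*Proof of Theorem 1.* The first assertion follows from Lemma 2. Together with (8), that lemma also gives $\mathbb P(|D^{-1}(x,y)|\ge T)\le CT^{-2}$. A level below $E$ requires one of the $n^4$ entries of $D^{-1}$ to be at least $1/(n^2E)$ in modulus. ∎

We turn to the infinite lattice and assume (4). Let $F$ be finite and $\Omega=\mathbb Z^2\setminus F$. By the resolvent identity and (4), the difference between successive columns $G_{\Omega\cap\Lambda_n}(\cdot,y)$ has an $\ell^1$ norm whose moment of order $s/2$ is exponentially small in $n$. The columns therefore converge in $\ell^1$ almost surely, and shifting the squares does not change the limit.

We call this limit $G^F$, and write $G$ when $F$ is empty. It does not depend on the potentials in $F$, and it inherits (4) and (7)–(9). Lemma 2 and (8) give

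$$\mathbb P(|G^F(x,y)|\ge T)\le CT^{-2}\qquad\text{if }|F|\le1 .\tag{12}$$

From now on $w_z,\psi_z$ refer to $G$, and $w=w_0$, $\psi=\psi_0$. If $0\in F$, then $\psi=-G^FK(\psi|_F)$ outside $F$. Consequently $\|\psi\|_\infty^2\le2$ implies

$$\|\psi\|^2\le Y_F:=2|F|+\sum_{r\notin F}\min\Big\{2,\ C\Big(\sum_{u\sim F}|G^F(r,u)|\Big)^2\Big\},\tag{13}$$

where $\|\cdot\|$ is the $\ell^2$ norm and $u$ runs over the outer neighbours of $F$. The variable $Y_F$ does not depend on the potentials in $F$. All its moments are finite, by (4) and Minkowski's inequality.

To assign each level to a site, define for a nonzero function $g\ge0$

$$\chi_z[g]=\frac{(2g(z)-\max g)_+}{\sum_y(2g(y)-\max g)_+}.$$

These weights sum to one, are unchanged when $g$ is rescaled, and vanish unless $\max g<2g(z)$. On a set of $L^2$ sites, changing $g$ by $g'$ changes them by at most $CL^2\|g'\|_\infty/\max g$. Put

$$f(\varepsilon)=\mathbb E\Big[\chi_0[|\psi|^2]\ \mathbf 1\big(|w|\le\varepsilon\|\psi\|^2\big)\Big].$$

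**Lemma 3.** For each $\theta\in(0,1/4)$, as $\varepsilon\to0$,

$$f((1-\theta)\varepsilon)-o(\varepsilon^2)\le N(\varepsilon)\le f((1+\theta)\varepsilon)+o(\varepsilon^2).$$

*Proof.* We use $\theta$ for arbitrarily small fixed relative changes of $\varepsilon$, which may accumulate. Set $\ell=\lceil\ln^2\varepsilon\rceil$ and $L=\ell^{10}$, and tile a large square $\Lambda$ by $L\times L$ blocks $Q$. The restriction $G_{\Lambda\Lambda}$ of $G$ differs from $D_\Lambda^{-1}$ by a matrix of rank at most $|\partial\Lambda|$. We may therefore count the singular values of $G_{\Lambda\Lambda}$ above $1/\varepsilon$.

Call $x$ *spread* if $\sum_{|y-x|>\ell}|G(x,y)|>1$. By (4), this has probability smaller than any power of $\varepsilon$. Mark the spread sites. Mark also each $x$ within distance $\ell$ of another block for which $|G(x,y)|>1/(\varepsilon\ell^3)$ for some $|y-x|\le\ell$. By (12), the mean density of marked sites is $O(\varepsilon^2\ell^9/L)=o(\varepsilon^2)$.

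Remove the marked rows and columns from the part of $G_{\Lambda\Lambda}$ that connects different blocks. This changes it by a rank of at most twice the number of marked sites. What remains has absolute row and column sums $o(1/\varepsilon)$, and hence norm $o(1/\varepsilon)$. Let $n_Q(\varepsilon')$ count the singular values of $G_{QQ}$ that are at least $1/\varepsilon'$. By Weyl's inequalities and $\Lambda\to\mathbb Z^2$, $N(\varepsilon)$ lies between the two values of $L^{-2}\mathbb E\,n_Q((1\pm\theta)\varepsilon)$, up to $o(\varepsilon^2)$.

Put $T=1/(\varepsilon L^3)$. In one block we discard three events.

(i) Some $x\ne y$ have $|G(x,y)|\ge2\max\{T,|G(x,x)|,|G(y,y)|\}$. Then (7) gives $|G^{\{y\}}(x,x)|\ge T$ and $|G^{\{x\}}(y,y)|\ge T$. The first inequality has probability $O(T^{-2})$ and does not involve $V_y$. The second confines $V_y$ to an interval of length $2/T$. The total probability is $O(L^4T^{-3})$.

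(ii) Some $z,x,y$ have $|G(z,z)|\ge T$ and $|G^{\{z\}}(x,y)|\ge\varepsilon^{-2/3}$. Integrating first over $V_z$ and then using (12) gives probability $O(L^6T^{-1}\varepsilon^{4/3})$.

(iii) Some site is spread.

These probabilities are $o(\varepsilon^2)$ even after multiplication by any power of $L$. Outside these events, every $z\in Q$ with $|G(z,z)|\ge T$ satisfies

$$G_{QQ}=\psi_z\psi_z^T/w_z+O(\varepsilon^{-2/3})\quad\text{entrywise}.\tag{14}$$

For such $z$, the largest singular value is $\|\psi_z\|_Q^2/|w_z|+O(L^2\varepsilon^{-2/3})$, and all others are $O(L^2\varepsilon^{-2/3})$. Moreover $|G(x,x)/G(z,z)|=|\psi_z(x)|^2+O(\varepsilon^{1/3}L^3)$ on $Q$.

Let $\varepsilon'\in[\varepsilon/2,2\varepsilon]$, and let $g(x)=|G(x,x)|$ on $Q$. If $n_Q(\varepsilon')>0$, some entry of $G_{QQ}$ is at least $1/(\varepsilon'L^2)$ in modulus. Since (i) is excluded, every $z$ with $\chi_z[g]>0$ then has $g(z)\ge T$. In particular $n_Q(\varepsilon')=1=\sum_z\chi_z[g]$.

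Conversely, every $z$ that contributes to either of the sums

$$\sum_{z\in Q}\chi_z\big[\,|\psi_z|^2\text{ restricted to }Q\,\big]\ \mathbf 1\big(|w_z|\le(1\pm\theta)\varepsilon'\|\psi_z\|_Q^2\big)\tag{15}$$

has $|w_z|\le C\varepsilon L^2$, so that $g(z)\ge T$. By (14), $n_Q(\varepsilon')$ lies between the two sums (15), up to an error $O(\varepsilon^{1/3}L^7)$. The error occurs only when $\max g\ge T$, which has probability $O(\varepsilon^2L^8)$. It is therefore negligible.

It remains to remove the restriction to $Q$. Since $z$ is not spread, $\sum_{|y-z|>\ell}|\psi_z(y)|\le|w_z|$. A nonzero term of (15), with or without the restriction, thus has $\|\psi_z\|^2\le C\ell^2+C|w_z|$ in the corresponding norm. Hence $|w_z|\le C\varepsilon\ell^2$.

By (12), the sites within distance $\ell$ of the boundary of $Q$ contribute $O(\varepsilon^2\ell^5/L)=o(\varepsilon^2)$ per site of $Q$. For the other sites, the restriction leaves $\chi_z$ unchanged and alters $\|\psi_z\|^2$ by at most $|w_z|^2$. Translation invariance completes the proof. ∎

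*Proof of Theorem 2.* By Lemma 3, we must show that $f(\varepsilon)/\varepsilon^2$ converges. Condition on $U$ and on the potentials outside $B=\Lambda_{628}$. By (11) and (13), the conditional value of $f(\varepsilon)/\varepsilon^2$ is at most $CY_B^2$, which is integrable. It suffices to prove convergence of this conditional value.

We make two approximations, both uniform in $\varepsilon$. First insert the continuous cutoffs

$$\varphi_{xy}=\frac{(J_{xy}-\delta)_+}{\max\{\delta,\sum_{x',y'}(J_{x'y'}-\delta)_+\}} .$$

Their sum is at most one, and equals one if $J\ge2\delta$. By (11) the error is at most $C\delta Y_B^2$.

Second, in the term containing $\varphi_{xy}$, replace the joint density of $V_x,V_y$ by a continuous function $\tilde p\ge0$ supported in $[-b,b]^2$. Apply Lemma 2 with these two potentials fixed. The error is at most $CY_B^2$ times the $L^1$ error of the replacement. Both errors can be made arbitrarily small.

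Now fix all potentials except $V_x,V_y$, and put $w=\varepsilon\omega$. Eq. (10) turns the remaining term into

$$\int d^2\omega\sum_{\text{preimages of }\varepsilon\omega}\frac{\tilde p\,\varphi_{xy}\,\chi_0}{J_{xy}}\ \mathbf 1(|\omega|\le\|\psi\|^2).\tag{16}$$

The integrand is bounded, and vanishes for $|\omega|>Y_B$. The quantities $\tilde p\varphi_{xy}\chi_0/J_{xy}$ and $\|\psi\|$ are continuous functions of $(V_x,V_y,\psi|_B)$.

Along a fixed ray in the $w$ plane, consider the triples $(V_x,V_y,\psi|_B)$ with $|V_x|,|V_y|\le b$, $J_{xy}\ge\delta$ and $|\psi|^2\le2$ on $B$. They form a bounded semialgebraic family with at most two points for each $|w|$. For small $|w|$, such a family is a union of continuous branches, each with a limit as $|w|\to0$ [13]. The integrand of (16) therefore converges, except for at most two values of $|\omega|$ on each ray. Dominated convergence proves (5).

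For positivity, put $h=100|a|$ and $F=\{0,e_1\}$. Let $\mathcal M_n$ be the event that $U=0$ on $\Lambda_n$ and $V_r\in[1.49h,1.51h]$ on $\Lambda_n\setminus F$. Its probability is at least $e^{-Cn^2}$.

Consider first the isolated square $\Lambda_n$, with $V_{e_1}\in[h,2h]$, and let $\Sigma=V_0-w$. The Neumann series in (7) gives $|\Sigma|\le|a|/24$ and $\|\psi-\delta_0\|\le1/48$. It expresses $\Sigma$ as a sum over closed walks. There are at most $16^k$ walks of length $2k$, each with a hopping factor $a^{2j}\bar a^{2k-2j}$. The imaginary part of this factor is at most $2t\Delta\,k|a|^{2k-2}$ in modulus. Hence

$$\Big|\frac{\mathrm{Im}\,\Sigma}{2t\Delta}+\frac1{V_{e_1}}+\frac1{V_{-e_1}}-\frac1{V_{e_2}}-\frac1{V_{-e_2}}\Big|\le\frac{16}h\sum_{k\ge2}k(0.0016)^{k-1}<\frac{0.06}h .$$

So $\mathrm{Im}\,\Sigma$ has opposite signs at $V_{e_1}=h$ and $V_{e_1}=2h$, with modulus at least $0.18\,t\Delta/h$ at both points.

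On the infinite lattice, elimination of all sites outside $F$ gives

$$w=V_0-\alpha-\frac{m^2}{V_{e_1}-\beta},\qquad\psi(e_1)=-\frac m{V_{e_1}-\beta}.\tag{17}$$

Here $\alpha$, $a-m$ and $\beta$ are the $(0,0)$, $(0,e_1)$ and $(e_1,e_1)$ entries of $KG^FK$. For $u\sim F$, compare $G^F(\cdot,u)$ with its value for the isolated square. By the resolvent identity and the Neumann series, the difference has $\ell^1$ norm at most $Ce^{-cn}\max_{u'\sim\Lambda_n}\|G^F(\cdot,u')\|_1$.

Conditioned on $\mathcal M_n$, this maximum is polynomially bounded with probability tending to one. For the entries at distance up to $n^3$, use (9), since the conditional densities are bounded uniformly in $n$. For the other entries, use (4) and $\mathbb P(\mathcal M_n)\ge e^{-Cn^2}$.

For large $n$ we thus have an event of positive probability, not involving $V_0,V_{e_1}$, with the following properties. As $V_{e_1}$ crosses $[h,2h]$, $\mathrm{Im}\,\Sigma$ passes between $c$ and $-c$, while $|\Sigma|\le|a|/2$ and $\|\psi-\delta_0\|\le1/2$. On this event $\chi_0=1$ and $|\partial\Sigma/\partial V_{e_1}|\le1$. Hence $|\mathrm{Im}\,\Sigma|\le\varepsilon/2$ on a set of $V_{e_1}$ of length at least $\varepsilon$. Choosing $V_0$ within $\varepsilon/2$ of $\mathrm{Re}\,\Sigma$ gives $f(\varepsilon)\ge c\varepsilon^2$. ∎

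We finally treat localization and the coefficient at strong disorder.

*Proof of Theorem 3.* For $x\ne y$,

$$G_\Omega(x,y)=-G_\Omega(x,x)\sum_{x'\sim x}K(x,x')G_{\Omega\setminus x}(x',y).$$

The sum does not involve $V_x$. By (7), the average of $|G_\Omega(x,x)|^{1/2}$ over $V_x$ is at most $(8\bar\rho)^{1/2}$. If $128|a|\bar\rho<1$, induction on $|\Omega|$, as in Ref. [9], gives

$$\mathbb E|G_\Omega(x,y)|^{1/2}\le(8\bar\rho)^{1/2}(128|a|\bar\rho)^{|x-y|/2}\le(C_0\lambda^{-1/2})^{|x-y|+1}.\tag{18}$$

This proves (4). From now on $\lambda$ is large and the constants do not depend on it. In particular, each moment of $Y_F$ is uniformly bounded for $|F|\le3$.

Fix $\Gamma\ge2$ so large that $|\mathrm{Im}(a+\eta)^2|\ge t\Delta$ whenever $|\eta|\le3|a|/\Gamma$. By (18), $\Gamma^{r_1}|\psi(r)|$ tends to zero at infinity almost surely. Let $x$ be its maximizer, with ties resolved in favour of the origin and then by a fixed order. Split $f=\sum_xf_x$ according to the position of $x$.

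When $\chi_0>0$ we have $|\psi|^2<2$, so $x_1\ge0$ and $|\psi(x)|\ge\Gamma^{-x_1}$. At $y=x+e_1$, maximality gives $V_y\psi(y)=-(a+\eta)\psi(x)$ with $|\eta|\le3|a|/\Gamma$. Therefore

$$J_{xy}\ge t\Delta\,\Gamma^{-4x_1}/V_y^2\ge c\,\Gamma^{-4x_1}\lambda^{-2}.\tag{19}$$

Suppose $x\neq0$, and take $F=\{0,x,y\}$. Solving for $\psi$ outside $\{x,y\}$ gives

$$1=w\,G^{\{x,y\}}(0,0)-\big(G^{\{x,y\}}K\psi|_{\{x,y\}}\big)(0).$$

So either $\varepsilon Y_F|G^{\{x,y\}}(0,0)|\ge1/2$, or $\sum_{u\sim\{x,y\}}|G^{\{x,y\}}(0,u)|\ge c$. Neither event involves $V_x,V_y$. The probability of the first tends to zero with $\varepsilon$. By (18), that of the second is at most $C(C_0\lambda^{-1/2})^{|x|}$.

In (10), the factor $\lambda^2$ from (19) cancels against the two densities. The Cauchy-Schwarz inequality then gives

$$\limsup_{\varepsilon\to0}\varepsilon^{-2}f_x(\varepsilon)\le C\,\Gamma^{4|x|}(C_0\lambda^{-1/2})^{|x|/2}.$$

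We may sum this over $x$. Indeed, a maximizer with $|x|>n$, for large $n$, requires $\sum_{u\sim B}|G^B(r,u)|\ge c\,\Gamma^{-|r|}$ for some $|r|>n$. This event does not involve the potentials in $B$, and its probability tends to zero with $n$. At fixed $\lambda$, Lemma 2 and (13) make the tail of the sum small uniformly in $\varepsilon$.

Consequently we can choose $\varepsilon=\varepsilon(\lambda)\le\lambda^{-2}$ such that $A=\varepsilon^{-2}f_0(\varepsilon)+O(\lambda^{-1/4})$. Now take $F=\{0,e_1\}$ and apply (10) to these two potentials:

$$\frac{f_0}{\varepsilon^2}=\mathbb E\int d^2\omega\sum_{\text{preimages of }\varepsilon\omega}\frac{p(v_0-U_0)\,p(v_{e_1}-U_{e_1})}{\lambda^2J_{0e_1}}\ \chi_0\,\mathbf 1(x=0)\,\mathbf 1(|\omega|\le\|\psi\|^2).\tag{20}$$

By (19), each preimage contributes at most $C(V_{e_1}/\lambda)^2\le C$, and the integrand vanishes for $|\omega|>Y_F$. The integral is thus uniformly integrable as $\lambda\to\infty$. Preimages with $|v_{e_1}|\le\delta$ contribute $O(\delta^2+\lambda^{-2})$.

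Let $\lambda\to\infty$ with the $v_r$ outside $F$ fixed. For $u,u'\sim F$, Eqs. (7) and (18) give, in probability,

$$\lambda G^F(u,u')\to\delta_{uu'}/v_u,\qquad\sum_r\Gamma^{|r|}|G^F(r,u)|\to0 .$$

Along subsequences we may assume almost sure convergence. In (17) we then have $m\to a$, $\beta\to0$, and $\lambda\alpha\to a^2v_{-e_1}^{-1}+\bar a^2(v_{e_2}^{-1}+v_{-e_2}^{-1})$. Hence

$$\lambda\,\mathrm{Im}\,w\to2t\Delta\,\big(v_{e_1}^{-1}+v_{-e_1}^{-1}-v_{e_2}^{-1}-v_{-e_2}^{-1}\big).$$

The convergence is uniform, together with the derivative in $v_{e_1}$, on $\delta\le|v_{e_1}|\le C$.

The limiting function has the single zero $v_*=(v_{e_2}^{-1}+v_{-e_2}^{-1}-v_{-e_1}^{-1})^{-1}$. Its distribution is continuous, so almost surely it avoids the endpoints of this range and the discontinuities of $p(\cdot-U_{e_1})$. Since $\lambda\varepsilon\omega\to0$, there is eventually exactly one preimage in the range if $v_*$ lies in it, and none otherwise. At that preimage,

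$$v_{e_1}\to v_*,\qquad v_0\to0,\qquad\lambda^2J_{0e_1}\to2t\Delta/v_*^2,\qquad\sum_{r\ne0}\Gamma^{|r|}|\psi(r)|\to0 .$$

Thus eventually $x=0$ and $\chi_0=1$, and the $\omega$ integral tends to the area $\pi$ of the unit disc. Letting $\delta\to0$, we obtain

$$A\to\frac\pi{2t\Delta}\,\mathbb E\big[p(-U_0)\,p(v_*-U_{e_1})\,v_*^2\big].$$

The function $p(v-U_{e_1})v^2$ is the density of $1/v_{e_1}$ at $1/v$, so this is (6).

With positive probability $U$ vanishes at the origin and its four neighbours. In that case $q_U(0)$ is the integral of the squared density of $W_{e_1}^{-1}+W_{-e_1}^{-1}$, which is positive. ∎

The results have definite limits. They concern the integrated DOS, with a fixed pairing amplitude and a continuous background. They do not cover the purely binary potential, and they do not determine the width of the pseudogap.

Theorem 1 holds at every disorder strength, but at weak disorder the law (5) remains conditional on (4). Localization is expected there as well [2]. A recent preprint reports pure point spectrum at every disorder strength for the normal two-dimensional Anderson model [14], but we have not used it or extended it to model (1). Any proof of (4) at weak disorder will give (5) through Theorem 2.

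[1] T. Xiang and J. M. Wheatley, *Disorder effect in low dimensional superconductors*, arXiv preprint (June 1994).

[2] T. Senthil and M. P. A. Fisher, Phys. Rev. B **60**, 6893 (1999); cond-mat/9810238.

[3] A. A. Nersesyan, A. M. Tsvelik and F. Wenger, Phys. Rev. Lett. **72**, 2628 (1994).

[4] K. Ziegler, M. H. Hettler and P. J. Hirschfeld, Phys. Rev. Lett. **77**, 3013 (1996); cond-mat/9703047.

[5] A. Altland, B. D. Simons and M. R. Zirnbauer, Phys. Rep. **359**, 283 (2002); cond-mat/0006362.

[6] C. Pépin and P. A. Lee, cond-mat/0002227.

[7] P. J. Hirschfeld and W. A. Atkinson, cond-mat/0108487.

[8] W. Kirsch, B. Metzger and P. Müller, J. Stat. Phys. **143**, 1035 (2011); M. Gebert and P. Müller, arXiv:1208.1947; A. Elgart, M. Shamis and S. Sodin, arXiv:1201.2211; M. Drabkin, G. De Nittis and H. Schulz-Baldes, arXiv:1310.0207.

[9] M. Aizenman and S. Molchanov, Commun. Math. Phys. **157**, 245 (1993).

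[10] N. Minami, Commun. Math. Phys. **177**, 709 (1996).

[11] See, for example, L. Li and L. Zhang, Duke Math. J. **171**, 327 (2022).

[12] J. Banks, J. Garza-Vargas, A. Kulkarni and N. Srivastava, arXiv:2005.08930; V. Jain, A. Sah and M. Sawhney, arXiv:2005.08908.

[13] L. van den Dries, *Tame Topology and O-minimal Structures* (Cambridge University Press, 1998), Chap. 3 (monotonicity and cell decomposition theorems).

[14] OpenAI, *Pure-Point Spectrum for the Two-Dimensional Anderson Model at Every Positive Disorder*, preprint (2026), github.com/openai/math.
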